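\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\IC}{\mathbf{C}}
\newcommand{\IN}{\mathbf{N}}
\newcommand{\IZ}{\mathbf{Z}}
\newcommand{\OP}{\mathcal{OP}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Good's Formula for Noncommutative Spreadability Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehner showed that the $n$-th cumulant of an exchangeability system is a
moment of a weighted sum of $n$ copies whose lower moments vanish. We remove the
hypothesis of exchangeability: with more copies, such a formula holds in every
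spreadability system, in particular for monotone cumulants. If the summands are
sample sums of arbitrary complex size, the shortest formula has exactly $2n-2$ terms,
and $2n-1$ terms suffice with positive sizes. With signed integer sizes, the least
total size is of order $n^2$.
\end{abstract}

\maketitle
\tableofcontents

Good \cite{Goo75} expressed the $n$-th classical cumulant as a single moment of
$X^\omega=\sum_{k=1}^n\omega^kX^{(k)}$, where the $X^{(k)}$ are independent copies of $X$
and $\omega$ is a primitive $n$-th root of unity. Lehner \cite[Theorem~2.5]{Leh04}
proved that this works for arbitrary exchangeable noncommutative copies:
\begin{equation}\label{eq:Lehner}
 \frac1n\,\tilde\phi(X_1^\omega\dotsm X_n^\omega)
 =\sum_{\pi\in\Pi_n}\phi_\pi(X_1,\dots,X_n)\,\mu(\pi,\hat1_n).
\end{equation}
Moreover all shorter products of the $X_i^\omega$ have expectation zero
\cite[Lemma~2.4]{Leh04}, and his applications rest on this fact.

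Monotone independence is not exchangeable. In order to include it, Hasebe and Lehner
\cite{HL23} extended the theory of cumulants to spreadability systems. They remark in their
Section~4 that Good's approach seems to fail there, and they use instead the polynomial
dependence of moments on the sample size, following \cite{HS11}.
Indeed, in noncommutative symmetric functions the roots of unity produce Klyachko's
idempotent, whereas the cumulants of \cite{HL23} correspond to the Eulerian idempotent;
see Lehner, Novelli and Thibon \cite{LNT20}. Murota, Dai and Koczor \cite{MDK26} use the same
products over roots of unity, and meet the same commutator terms, in their work on product formulae.

We show that only the weights have to be changed. In every spreadability system the
$n$-th cumulant is a single moment of explicit weighted sums of $n\lfloor n^2/4\rfloor$
copies, whose lower moments vanish. We then ask how short such a formula can be.
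Counted in sample sums, the answer is exactly $2n-2$, against $n$ in the exchangeable case.
Counted in individual copies, at least $\lfloor(n+1)^2/4\rfloor$ are necessary.
This order is attained if negative sample sizes are admitted; we do not know
whether it is attained without them. Both lower bounds hold already for monotone independence.

Section~\ref{sec:def} states the main theorem and reduces it to an identity
between noncommutative power series. The formulas are constructed in
section~\ref{sec:cum} and the lower bounds are proved in section~\ref{sec:low}.
Section~\ref{sec:ex} contains examples.

\section{Introduction and definitions}\label{sec:def}

\subsection{Spreadability and cumulants}
We recall the definitions of \cite{HL23}. Algebras of random variables are complex and need not be unital.

\begin{Definition}
Let $\mathcal A$ be an algebra with a linear functional $\phi$. A \emph{spreadability system}
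for $(\mathcal A,\phi)$ is an algebra $\mathcal U$ with a linear functional $\tilde\phi$ and
homomorphisms $X\mapsto X^{(k)}$, $k\in\IN$, from $\mathcal A$ to $\mathcal U$, such that
$\tilde\phi(X^{(k)})=\phi(X)$ and $\tilde\phi(X_1^{(k_1)}\dotsm X_r^{(k_r)})$
is unchanged when a strictly increasing map is applied to the indices $k_i$.
\end{Definition}

Let $\OP_r$ be the set of ordered partitions $\pi=(B_1,\dots,B_\ell)$ of $[r]=\{1,\dots,r\}$,
and put $|\pi|=\ell$. We write $\phi_\pi(X_1,\dots,X_r)$ for the above expectation with $k_i=h$ for $i\in B_h$.
If $\rho$ arises from $\pi$ by replacing each $B_h$ by an ordered partition of $B_h$
into $e_h$ blocks, we write $\rho\le\pi$ and $\tilde\mu(\rho,\pi)=\prod_h(-1)^{e_h-1}/e_h$.
The \emph{cumulants} are the multilinear functionals
\begin{equation}\label{eq:K}
 K_\pi=\sum_{\rho\le\pi}\phi_\rho\,\tilde\mu(\rho,\pi),\qquad
 K_n=K_{([n])}=\sum_{\rho\in\OP_n}\frac{(-1)^{|\rho|-1}}{|\rho|}\,\phi_\rho .
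\end{equation}
In an exchangeability system the $\ell!$ orderings of a partition with $\ell$ blocks
contribute equally, so that $K_n$ is the right hand side of \eqref{eq:Lehner}.

Every $(\mathcal A,\phi)$ has a \emph{monotone} spreadability system, given by the monotone product of its copies.
We need the following description of its cumulants \cite[Section~4]{HL23}.
A block $B'$ is \emph{nested} in $B$ if $\min B<\min B'\le\max B'<\max B$.
An ordered partition is \emph{monotone} if it is noncrossing and every block is listed after all
blocks in which it is nested. In the monotone system
\begin{equation}\label{eq:monotone}
 K_\pi(X_1,\dots,X_r)=
 \begin{cases}
 \prod_{B\in\pi}K_{|B|}(X_i:i\in B)&\text{if $\pi$ is monotone},\\
 0&\text{otherwise},
 \end{cases}
\end{equation}
and, as in every spreadability system,
\begin{equation}\label{eq:MC}
 \phi(X_1\dotsm X_r)=\sum_{\pi\in\OP_r}\frac1{|\pi|!}\,K_\pi(X_1,\dots,X_r).
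\end{equation}

\subsection{Good's formula}

\begin{Definition}
A \emph{design} is a sequence $D=((m_1,\lambda_1),\dots,(m_N,\lambda_N))$ of pairs of
complex numbers. We call the $m_j$ its \emph{sizes}, $N$ its \emph{length} and
$\sum_j|m_j|$ its \emph{volume}. If the sizes are positive integers, let $I_1<\dots<I_N$
be consecutive intervals of $\IN$ with $|I_j|=m_j$, and put
$$
 X^D=\sum_{j=1}^N\lambda_j\sum_{k\in I_j}X^{(k)} .
$$
The moment $\tilde\phi(X_1^D\dotsm X_r^D)$ is a polynomial in the sizes, see \eqref{eq:moment} below.
For general sizes we define it as the value of this polynomial.

We call $D$ a \emph{Good design} of order $n$, with constant $c\ne0$, if in every spreadability system
and for all $X_1,\dots,X_n\in\mathcal A$
\begin{equation}\label{eq:Good}
 \tilde\phi(X_1^D\dotsm X_r^D)=
 \begin{cases}0&\text{if }1\le r<n,\\ c\,K_n(X_1,\dots,X_n)&\text{if }r=n.\end{cases}
\end{equation}
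\end{Definition}

For positive integer sizes the volume is the number of copies used.
Positive real sizes correspond to increments of a process in continuous time
(section~\ref{ssec:process}). Other sizes are understood algebraically.

\begin{Theorem}\label{thm:main}
Let $n\ge2$.
\begin{enumerate}[\rm(i)]
\item There is a Good design of order $n$ with positive integer sizes and volume $n\lfloor n^2/4\rfloor$.
\item The minimal length of a Good design of order $n$ is exactly $2n-2$.
There is one of length $2n-1$ with positive real sizes.
\item The minimal volume of a Good design of order $n$ with sizes in $\IZ$ lies between
$\lfloor(n+1)^2/4\rfloor$ and $2n(2n-1)$.
\end{enumerate}
The lower bounds remain valid if \eqref{eq:Good} is required for monotone systems only.
\end{Theorem}

\subsection{Generating series}
We use the formalism of noncommutative symmetric functions \cite{GKL95}, which was connected to
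spreadability in \cite{LNT20}. Let $R$ be the algebra of formal series in noncommuting letters
$y_1,y_2,\dots$, where $y_a$ has \emph{weight} $a$. Let $R_n$ be the quotient in which
all terms of weight greater than $n$ are discarded. Put
$$
 S(z)=1+\sum_{a\ge1}y_az^a,\qquad \Phi(z)=\log S(z)=\sum_{a\ge1}x_az^a,\qquad S(z)^m=e^{m\Phi(z)} .
$$
Thus
\begin{equation}\label{eq:x}
 x_a=\sum_{\ell\ge1}\frac{(-1)^{\ell-1}}{\ell}\sum_{a_1+\dots+a_\ell=a}y_{a_1}\dotsm y_{a_\ell},
\end{equation}
and the $x_a$ are another system of free generators. For a word $w$ in either system,
$[w]g$ is the coefficient of $w$ when $g$ is expanded in that system.
For $\pi=(B_1,\dots,B_\ell)$ we write $y_\pi=y_{|B_1|}\dotsm y_{|B_\ell|}$, and similarly $x_\pi$.

To a design we associate the series
$$
 g_D=S(\lambda_1)^{m_1}S(\lambda_2)^{m_2}\dotsm S(\lambda_N)^{m_N}.
$$
If the sizes are positive integers and $X^D=\sum_k\alpha_kX^{(k)}$, then the coefficient of $\phi_\pi$ in the
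multilinear expansion of $\tilde\phi(X_1^D\dotsm X_r^D)$ is
$\sum_{k_1<\dots<k_\ell}\alpha_{k_1}^{|B_1|}\dotsm\alpha_{k_\ell}^{|B_\ell|}=[y_\pi]g_D$.
This is a polynomial in the sizes. Hence for every design
\begin{equation}\label{eq:moment}
 \tilde\phi(X_1^D\dotsm X_r^D)=\sum_{\pi\in\OP_r}([y_\pi]g_D)\,\phi_\pi(X_1,\dots,X_r).
\end{equation}

\begin{Proposition}\label{prop:criterion}
For a design $D$ and $c\neq0$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $D$ is a Good design of order $n$ with constant $c$.
\item Formula \eqref{eq:Good} holds in all monotone spreadability systems.
\item $g_D=1+cx_n$ in $R_n$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By \eqref{eq:K}, \eqref{eq:x} and \eqref{eq:moment}, (c) implies (a), and (a) trivially implies (b).
For the remaining implication, note that for every $h\in R$
\begin{equation}\label{eq:xy}
 \sum_{\rho\in\OP_r}([y_\rho]h)\,\phi_\rho=\sum_{\pi\in\OP_r}([x_\pi]h)\,K_\pi .
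\end{equation}
Indeed, let $h=x_{a_1}\dotsm x_{a_\ell}$ have weight $r$. For each $\rho$ there is at most one $\pi\ge\rho$
with $x_\pi=h$. By \eqref{eq:x}, $[y_\rho]h$ equals $\tilde\mu(\rho,\pi)$ if there is one and vanishes otherwise.

Assume (b) and put $h=g_D-1-cx_n$. Then \eqref{eq:xy} vanishes in monotone systems for $1\le r\le n$.
Let $\kappa$ be a noncrossing partition of $[r]$. By \eqref{eq:monotone} and \eqref{eq:MC} we can choose
$\phi$ recursively on the free algebra generated by $X_1,\dots,X_r$ so that
$K_{|B|}(X_i:i\in B)$ is $1$ for the blocks of $\kappa$ and $0$ for all other nonempty $B\subseteq[r]$. This gives
\begin{equation}\label{eq:orderings}
 \sum_{\pi\text{ monotone ordering of }\kappa}[x_\pi]h=0 .
\end{equation}
Write a word of weight $r$ as
$w=x_1^{k_0}x_{a_1}x_1^{k_1}\dotsm x_{a_\ell}x_1^{k_\ell}$ with all $a_j\ge2$.
Let $\kappa$ consist of blocks $B_1,\dots,B_\ell$ of cardinalities $a_1,\dots,a_\ell$, each nested in
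the preceding one, and, for $0\le j\le\ell$, of $k_j$ singletons nested in exactly $j$ of these blocks.
A monotone ordering lists $B_1,\dots,B_\ell$ in this order and puts a singleton of the $j$-th kind
after at least $j$ of them. Thus \eqref{eq:orderings} contains $[w]h$ exactly $k_0!\dotsm k_\ell!$ times,
and all its other words have the same $a_1,\dots,a_\ell$ and a larger value of $\sum_j jk_j$.
By descending induction on this value, $[w]h=0$.
\end{proof}

In particular, the last sentence of Theorem~\ref{thm:main} follows from the rest.

\section{Cumulants as moments}\label{sec:cum}

From now on $n\ge2$, and $\omega$ is a primitive $n$-th root of unity.

\subsection{Products over roots of unity}
The next lemma is known. The element $C$ in it is a form of Klyachko's idempotent,
see \cite{GKL95,KLT97,LNT20}. We give the short proof.

\begin{Lemma}\label{lem:roots}
Let $\tau(z)=1+\sum_{k\ge1}A_kz^k$ have coefficients in a unital complex algebra, and let $\zeta$ be a
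primitive $N$-th root of unity, $N\geq1$. Then
$$
 \tau(\zeta z)\,\tau(\zeta^2z)\dotsm\tau(\zeta^Nz)=1+NCz^N+O(z^{N+1}),
$$
where $C-A_N$ is a linear combination of products $A_{k_1}\dotsm A_{k_\ell}$ with $\ell\ge2$ and $\sum k_i=N$.
\end{Lemma}

\begin{proof}
Define $F(z)=\sum_{k<N}F_kz^k$ by $F_0=1$ and $(\zeta^k-1)F_k=\sum_{i<k}F_iA_{k-i}$ for $0<k<N$.
Then $C=\sum_{i<N}F_iA_{N-i}$ has the stated form and $F(z)\tau(z)=F(\zeta z)+Cz^N+O(z^{N+1})$. Hence
$$
 \tau(z)=F(z)^{-1}F(\zeta z)+Cz^N+O(z^{N+1}).
$$
In the product the first summands telescope to $1$, and each factor contributes $Cz^N$.
\end{proof}

The products in $C-A_N$ are the obstacle to \eqref{eq:Lehner}.
They disappear if the degree in $z$ is made to lag behind the weight.

\begin{Corollary}\label{cor:lag}
Let $q\in\{1,2\}$, let $N=qn-1$ and let $\zeta$ be a primitive $N$-th root of unity. Suppose that
$\tau(z)=1+\sum_{k\ge1}A_kz^k\in R_n[z]$ and that all terms of $A_k$ have weight at least $(k+1)/q$. Then
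$$
 \tau(\zeta)\,\tau(\zeta^2)\dotsm\tau(\zeta^N)=1+NA_N .
$$
\end{Corollary}

\begin{proof}
A product $A_{k_1}\dotsm A_{k_\ell}$ with $\sum k_i=k$ has weight at least $(k+\ell)/q$.
It therefore vanishes in $R_n$ if $k>N$, and also if $k=N$ and $\ell\ge2$.
So in Lemma~\ref{lem:roots} the remainder is zero and $C=A_N$. Now put $z=1$.
\end{proof}

\subsection{Good's formula with sample means}

\begin{Theorem}\label{thm:short}
The following are Good designs of order $n$ with constant $c=N$.
\begin{enumerate}[\rm(a)]
\item $N=2n-2$, with $\lambda_j=\eta^j$ and $m_j=(-1)^j\eta^{-j}$, where $\eta=e^{2\pi i/N}$.
\item $N=2n-1$, with $\lambda_j=(1+\zeta^j)^2$ and $m_j=\dfrac1{4\cos^2(\pi j/N)}$, where $\zeta=e^{2\pi i/N}$.
\end{enumerate}
\end{Theorem}

In (b) we have $m_j\lambda_j=\zeta^j$, so that $X^D$ is a discrete Fourier transform of sample means.
The sizes are finite because $N$ is odd.

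\begin{proof}
Put $\Xi(z)=\sum_{a\ge1}x_az^{a-1}$, so that $S(\lambda)^m=\exp(m\lambda\,\Xi(\lambda))$. We work in $R_n$.

(a) Let $\tau(z)=\exp(-\Xi(\eta^{-1}z))\exp(\Xi(z))$. Then $\tau(0)=1$ and
$g_D=\tau(\eta^2)\tau(\eta^4)\dotsm\tau(\eta^{2n-2})$.
A word in the $x_a$ of weight $d$ and length $\ell\ge1$ occurs in $\tau(z)$ with a multiple of $z^{d-\ell}$.
Thus Corollary~\ref{cor:lag} applies with $q=1$ and the primitive $(n-1)$-th root $\eta^2$.
Since $A_{n-1}=(1-\eta^{1-n})x_n=2x_n$, we get $g_D=1+(2n-2)x_n$.

(b) Let $\tau(z)=\exp\bigl(z\,\Xi((1+z)^2)\bigr)$. Then $\tau(0)=1$ and $g_D=\tau(\zeta)\dotsm\tau(\zeta^N)$.
A word of weight $d$ and length $\ell\ge1$ has the coefficient $z^\ell(1+z)^{2d-2\ell}/\ell!$,
which is of degree $2d-\ell$. Thus Corollary~\ref{cor:lag} applies with $q=2$ and $A_{2n-1}=x_n$,
and $g_D=1+(2n-1)x_n$.

In both cases Proposition~\ref{prop:criterion} finishes the proof.
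\end{proof}

\subsection{Good's formula with copies}
For positive integer sizes we remove the unwanted terms by extrapolation in the sample size.
Let $p=\lfloor(n-1)/2\rfloor$. For each integer $m\ne0$ with $-p\le m\le n-1-p$ choose $\gamma_m\in\IC$ with
$$
 \gamma_m^n=\frac{(-1)^{m-1}}{|m|}\binom{n-1}{p+m}.
$$
Let $D_m$ consist of the pairs $(|m|,\gamma_m\omega^j)$, $1\le j\le n$, listed by increasing $j$ if $m>0$
and by decreasing $j$ if $m<0$.

\begin{Theorem}\label{thm:copies}
The concatenation $D$ of the designs $D_m$, in any order, is a Good design of order $n$ with constant
$n\binom{n-1}p$ and volume $n\lfloor n^2/4\rfloor$.
\end{Theorem}

\begin{proof}
Apply Lemma~\ref{lem:roots} to $\tau(z)=S(z)^m$. Here the degree in $z$ equals the weight, so in $R_n$
\begin{equation}\label{eq:Cm}
 S(\omega z)^m\dotsm S(\omega^nz)^m=1+nC(m)z^n ,
\end{equation}
where $C(m)$ has weight $n$. A word of length $\ell$ in the $x_a$ occurs in $C(m)$ with a constant multiple of $m^\ell$.
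The coefficient of $x_n$ is $m$. The coefficient of $x_1^n$ is zero, because for $x_2=x_3=\dots=0$ the
left hand side of \eqref{eq:Cm} is $\exp(mzx_1\sum_j\omega^j)=1$.
Hence $f(m)=C(m)/m$ is a polynomial of degree at most $n-2$ with $f(0)=x_n$.

For $m<0$ the series $g_{D_m}$ is the inverse of \eqref{eq:Cm} at $z=\gamma_m$. So for both signs of $m$ we have
$g_{D_m}=1+n\gamma_m^n|m|f(m)$, and
$$
 g_D=1+n\sum_{m\ne0}(-1)^{m-1}\binom{n-1}{p+m}f(m)=1+n\binom{n-1}pf(0),
$$
since the $(n-1)$-th finite difference of $f$ vanishes.
The volume is $n\sum_m|m|=n\lfloor n^2/4\rfloor$.
\end{proof}

This proves Theorem~\ref{thm:main}(i). For $n=2$ we recover Good's original weights.

\subsection{Formulas of quadratic volume}
Define rational numbers $b_0,\dots,b_{n-1}$ by
$$
 b(u)=\sum_{k=0}^{n-1}b_ku^k=\sum_{r=0}^{n-1}\frac{(1-u)^r}{r+1}=\frac{\log u}{u-1}+O((u-1)^n).
$$

\begin{Lemma}\label{lem:log}
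Let $J$ be an ideal of a unital complex algebra with $J^{n+1}=0$. For $S\in1+J$ and $Y\in J$,
$$
 \sum_{k=0}^{n-1}b_kS^kYS^{-k-1}=\frac{d}{d\eps}\Big|_{\eps=0}\log(S+\eps Y).
$$
\end{Lemma}

\begin{proof}
Denote the right hand side by $\Psi\in J$ and put $A=\operatorname{ad}(\log S)$. The formula for the derivative of the
exponential map gives $YS^{-1}=\frac{e^A-1}{A}\Psi$. The left hand side is therefore
$b(e^A)\frac{e^A-1}A\Psi=(1+O(A^n))\Psi$, and $A^n\Psi=0$.
\end{proof}

\begin{Proposition}\label{prop:signed}
There is a Good design of order $n$ with sizes in $\IZ$ and volume $2n(2n-1)$.
\end{Proposition}

\begin{proof}
In $R_n$ put $T(\eps)=S(1+\eps b_0)\dotsm S(1+\eps b_{n-1})\,S(1)^{-n}$. Then $T(0)=1$, and
Lemma~\ref{lem:log} with $Y=S'(1)$ gives $T'(0)=\Phi'(1)=\sum_a ax_a$.
The component $T_d(\eps)$ of weight $d\geq1$ is a polynomial of degree at most $d$. Now let
$$
 \tau(z)=S(z^2+b_0z)\dotsm S(z^2+b_{n-1}z)\,S(z^2)^{-n}.
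$$
Its component of weight $d$ is $z^{2d}T_d(1/z)$. This involves only the powers $z^d,\dots,z^{2d-1}$,
and the last of them has the coefficient $d\,x_d$. By Corollary~\ref{cor:lag} with $q=2$,
$$
 \tau(\zeta)\dotsm\tau(\zeta^{2n-1})=1+n(2n-1)x_n .
$$
Each factor $\tau(\zeta^j)$ is the series of a design with integer sizes and volume $2n$.
\end{proof}

Negative sizes can be avoided at quadratic cost if one argument gets its own weights.
The resulting formula is not of the form \eqref{eq:Good}, as it gives all cumulants up to order $n$ at once.

\begin{Proposition}
Put $X^\flat=\sum_{k=0}^{n-1}b_kX^{(k+1)}$ and
$X^\sharp=\sum_{j=0}^{n-1}\omega^j\sum_{k=1}^nX^{(jn+k)}$. In every spreadability system
$$
 K_r(X_1,\dots,X_r)=\tilde\phi(X_1^\flat X_2^\sharp\dotsm X_r^\sharp),\qquad1\le r\le n .
$$
\end{Proposition}

\begin{proof}
Adjoin new letters $y_a'$ of weight $a$, again discarding weights above $n$, and put $Y=\sum_a y_a'$ and $S=S(1)$.
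Let $y_\pi'$ be the word $y_\pi$ with a prime on the letter of the block containing $1$.
As in \eqref{eq:moment}, the coefficient of $\phi_\pi$ on the right hand side is the coefficient of $y_\pi'$ in
$$
 \Bigl(\sum_{k=0}^{n-1}b_kS^kYS^{-k-1}\Bigr)\,S(1)^nS(\omega)^n\dotsm S(\omega^{n-1})^n .
$$
By \eqref{eq:Cm} the product after the bracket is $1$ plus a term of weight $n$, so it may be omitted.
By Lemma~\ref{lem:log} the coefficient of $y_\pi'$ in the bracket is $(-1)^{|\pi|-1}/|\pi|$.
\end{proof}

\subsection{Partitioned cumulants}
The following extends \cite[Proposition~2.8]{Leh04}. In order one we use the Good design $((1,1))$.

\begin{Proposition}
Let $\pi=(B_1,\dots,B_\ell)\in\OP_n$. For each $h$ let $D_h$ be a Good design of order $|B_h|$ with positive integer
sizes and constant $c_h$. For $i\in B_h$ let $X_i^\pi$ be the sum $X_i^{D_h}$, shifted so that the
copies used by $D_h$ precede those used by $D_{h+1}$. Then
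$$
 \tilde\phi(X_1^\pi\dotsm X_n^\pi)=c_1\dotsm c_\ell\,K_\pi(X_1,\dots,X_n).
$$
\end{Proposition}

\begin{proof}
Only $\phi_\rho$ with $\rho\le\pi$ occur in the expansion. If $\rho_h$ is the restriction of $\rho$ to $B_h$,
the coefficient of $\phi_\rho$ is $\prod_h[y_{\rho_h}]g_{D_h}$.
By Proposition~\ref{prop:criterion} and \eqref{eq:x} this equals $c_1\dotsm c_\ell\,\tilde\mu(\rho,\pi)$.
\end{proof}

\section{Lower bounds}\label{sec:low}

\subsection{The length}

\begin{Theorem}\label{thm:length}
Every Good design of order $n$ has length at least $2n-2$.
\end{Theorem}

\begin{proof}
Let $D$ be a Good design of order $n$ of minimal length $N$, so that $g_D=1+cx_n$ in $R_n$.
By minimality $m_j\lambda_j\ne0$ for all $j$, and $N\ge2$ because $\sum m_j\lambda_j=[x_1]g_D=0$.
Since $g_D$ is central in $R_n$, every cyclic shift of $D$ is again a Good design.
Neighbouring pairs with the same $\lambda$ could be merged. Therefore $\lambda_j\ne\lambda_{j+1}$ for all $j\in\IZ/N\IZ$.

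\emph{Step 1: orthogonality relations.}
Put $p_a(j)=\sum_{k\le j}m_k\lambda_k^a$ for $0\le j\le N$. For $1\le a<n$ we have
$p_a(N)=[x_a]g_D=0=p_a(0)$, so these $p_a$ are functions on $\IZ/N\IZ$. For functions $G$ on $\IZ/N\IZ$ define
$$
 L_i(G)=\sum_{j=1}^N(\lambda_j^i-\lambda_{j+1}^i)\,G(j)=\sum_{j=1}^N\lambda_j^i\,\bigl(G(j)-G(j-1)\bigr).
$$
Let $G=p_{a_1}\dotsm p_{a_k}$ be a monomial of weight $d=a_1+\dots+a_k$, and let $1\le i\le n-d$. We claim that
\begin{equation}\label{eq:L}
 L_i(G)=\begin{cases}c&\text{if $k=1$ and $i+d=n$},\\0&\text{otherwise.}\end{cases}
\end{equation}
This is clear for $k=0$. For $k\geq1$ interpolate all $p_a$ linearly on $[0,N]$.
The series $g_D$ is the value at $t=N$ of the solution of $g'(t)=g(t)\sum_a p_a'(t)x_a$, $g(0)=1$.
Its coefficients are therefore Chen's iterated integrals \cite{Che57}:
$$
 [x_{a_1}\dotsm x_{a_k}]g_D=\int_{0<t_1<\dots<t_k<N}dp_{a_1}(t_1)\dotsm dp_{a_k}(t_k).
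$$
Decomposing the cube $[0,t]^k$ into simplices gives
$$
 G(t)=\sum_{\sigma\in\mathfrak S_k}\int_{0<t_1<\dots<t_k<t}dp_{a_{\sigma(1)}}(t_1)\dotsm dp_{a_{\sigma(k)}}(t_k).
$$
On $[j-1,j]$ we have $\lambda_j^i\,dp_a=dp_{a+i}$. Consequently
$$
 L_i(G)=\sum_{j=1}^N\int_{j-1}^j\lambda_j^i\,dG
 =\sum_{\sigma\in\mathfrak S_k}[x_{a_{\sigma(1)}}\dotsm x_{a_{\sigma(k-1)}}x_{a_{\sigma(k)}+i}]g_D,
$$
and \eqref{eq:L} follows.

\emph{Step 2: a dimension count.}
Write $s=p_1$. For $0\le d\le n-1$ let $W_d\subseteq\IC^{\IZ/N\IZ}$ be the span of the monomials of weight at most $d$,
including the constant $1$. Since $L_{n-1}(1)=0$ and $L_{n-1}(s)=c$, we have $\dim W_1=2$.
For $1\le d\le n-2$, the functional $L_{n-d-1}$ annihilates $W_d+sW_d\subseteq W_{d+1}$ but not $p_{d+1}$, by \eqref{eq:L}.
Hence
$$
 \dim W_{d+1}\ge\dim(W_d+sW_d)+1 .
$$
If $sW_d\not\subseteq W_d$ for all these $d$, then $N\ge\dim W_{n-1}\ge2+2(n-2)$ and we are done.

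\emph{Step 3: the invariant case.}
Suppose that $sW_d\subseteq W_d$ for some $1\le d\le n-2$. Then $W_d$ contains all polynomials in $s$,
and so it contains the indicator function $1_Z$ of every nonempty level set $Z$ of $s$.
By \eqref{eq:L}, $L_1(1_Z)=0$. As $\lambda_j\neq\lambda_{j+1}$, this forces $|Z|\ge2$.

Call $Z$ \emph{balanced} if the multisets $\{\lambda_j:j\in Z\}$ and $\{\lambda_{j+1}:j\in Z\}$ coincide.
In that case $L_i(1_Z)=0$ for every $i$. Let $u$ be the number of unbalanced level sets.
From $L_{n-1}(1)=0$ and $L_{n-1}(s)\ne0$ we get $u\ge2$. If $u\ge n-1$, then $N\ge2u\ge2n-2$.

Let finally $2\le u\le n-2$, and let $Z$ be unbalanced. Choose a polynomial $f$ of degree at most $u-1$ such that
$f(s)$ is $1$ on $Z$ and $0$ on the other unbalanced level sets. By \eqref{eq:L},
$$
 \sum_{j\in Z}\lambda_j^i-\sum_{j\in Z}\lambda_{j+1}^i=L_i(f(s))=0,\qquad1\le i\le n-u .
$$
By Newton's identities a multiset of cardinality $|Z|$ is determined by its first $|Z|$ power sums.
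Our two multisets differ, so $|Z|\ge n-u+1$. Summing over the unbalanced level sets, we obtain
$$
 N\ge u(n-u+1)=2n-2+(u-2)(n-1-u)\ge2n-2.\qedhere
$$
\end{proof}

Together with Theorem~\ref{thm:short} this proves Theorem~\ref{thm:main}(ii).

\subsection{The volume}
Here we use the rank of a Hankel type matrix, a standard tool for noncommutative series \cite{Fli74,Nis91}.

\begin{Theorem}\label{thm:volume}
Every Good design of order $n$ with sizes in $\IZ$ has volume $V\ge\lfloor(n+1)^2/4\rfloor$.
\end{Theorem}

\begin{proof}
In $R$ write $g_D=S(\alpha_1)^{\eps_1}\dotsm S(\alpha_V)^{\eps_V}$ with $\eps_k=\pm1$.
Let $\partial_a$ be the derivation which sends a word $w$ in the letters $y$ to
$\sum_{w=vy_av'}v\otimes v'$. Then
$$
 \partial_aS(\alpha)=\alpha^a\,1\otimes1,\qquad
 \partial_a\bigl(S(\alpha)^{-1}\bigr)=-\alpha^aS(\alpha)^{-1}\otimes S(\alpha)^{-1}.
$$
By the Leibniz rule there are series $P_k$, $Q_k$, independent of $a$, such that
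\begin{equation}\label{eq:cut}
 [vy_av']g_D=\sum_{k=1}^V\alpha_k^a\,([v]P_k)\,([v']Q_k)
\end{equation}
for all words $v,v'$ and all $a\ge1$.

Let $\Lambda$ be the set of integer pairs $(d,r)$ with $0\le d\le n-1$ and $0\le r\le\min(d,n-1-d)$.
It has $\lfloor(n+1)^2/4\rfloor$ elements. Consider the $\Lambda\times\Lambda$ matrix
$$
 H_{(d,r),(d',r')}=[\,y_1^r\;y_{(d-r)+(d'-r')+1}\;y_1^{r'}\,]g_D .
$$
By \eqref{eq:cut}, $H$ is a sum of $V$ matrices of rank at most one.
The displayed word has weight $d+d'+1$, so the block $(d,d')$ of $H$ vanishes if $d+d'<n-1$.
If $d+d'=n-1$, the block is square, and by \eqref{eq:x} its entries are $c\,(-1)^{r+r'}/(r+r'+1)$.
Up to the factor $c$ and signs of rows and columns this is a Hilbert matrix, which is invertible.
Thus $H$ is block antitriangular and invertible, and $V\ge|\Lambda|$.
\end{proof}

With Proposition~\ref{prop:signed} this completes the proof of Theorem~\ref{thm:main}.

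\section{Examples}\label{sec:ex}

\subsection{Exchangeable copies}
In an exchangeability system \eqref{eq:moment} depends only on the commutative image of $g_D$.
The commutative image of $S(\omega)\dotsm S(\omega^n)$ is $\exp\sum_j\Phi(\omega^j)$,
which equals $1+nx_n$ up to weight $n$. This is \eqref{eq:Lehner}.
Length $n$ is minimal even for classical cumulants, by a Vandermonde argument applied to the conditions
$\sum_jm_j\lambda_j^a=c\,\delta_{an}$, $1\le a\le n$.
Giving up exchangeability thus costs exactly $n-2$ additional terms.

\subsection{The third monotone cumulant}
For $\omega=e^{2\pi i/3}$ the recursion of Lemma~\ref{lem:roots} gives
$$
 S(\omega)S(\omega^2)S(1)=1+3x_3-\frac{i\sqrt3}2\,(x_1x_2-x_2x_1)\qquad\text{in }R_3 .
$$
By Proposition~\ref{prop:criterion} the original weights therefore fail for monotone independence.
Theorem~\ref{thm:copies} gives instead $K_3(X_1,X_2,X_3)=\frac16\tilde\phi(X_1^DX_2^DX_3^D)$ with
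$$
 X^D=X^{(1)}+\omega^2X^{(2)}+\omega X^{(3)}+\omega X^{(4)}+\omega^2X^{(5)}+X^{(6)} .
$$
The vanishing of the lower moments cannot be dropped from our lower bounds:
by \eqref{eq:moment}, the sums $X^{(1)}-2X^{(2)}+X^{(3)}$ have third moment $-6K_3$, but second moment $6K_2$.

\subsection{Processes with spreadable increments}\label{ssec:process}
Suppose that for all bounded intervals $I=[s,t)\subseteq[0,\infty)$ we are given elements
$X_1(I),\dots,X_n(I)$ of $(\mathcal U,\tilde\phi)$, which are additive in $I$ and whose mixed moments are
continuous in the endpoints. Suppose further that for every $k\in\IN$ the increments over the intervals
$[\frac{j-1}k,\frac jk)$, $j\in\IN$, form a spreadable sequence of tuples.
This covers monotone L\'evy processes with continuous moments.
Let $K_n(X_1,\dots,X_n)$ be the cumulant defined by the increments over the unit intervals.

\begin{Corollary}
Let $N=2n-1$, let $I_1,\dots,I_N$ be adjacent intervals, starting at $0$, of lengths
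$|I_j|=1/(4\cos^2(\pi j/N))$, and let $\zeta=e^{2\pi i/N}$. Then
$$
 K_n(X_1,\dots,X_n)=\frac1N\,\tilde\phi(\hat X_1\dotsm\hat X_n),\qquad
 \hat X_r=\sum_{j=1}^N\zeta^j\,\frac{X_r(I_j)}{|I_j|},
$$
and all shorter nonempty products of the $\hat X_r$ have expectation zero.
\end{Corollary}

\begin{proof}
Consider a mixed moment of the sums $\sum_j\lambda_jX_r(I_j)$ as a function of the lengths $m_j=|I_j|$.
By \eqref{eq:moment} it is a polynomial on each grid $(\frac1k\IN)^N$.
These polynomials agree on $\IN^N$ and hence coincide. By continuity \eqref{eq:moment} holds for all positive lengths.
Now apply Theorem~\ref{thm:short}(b).
\end{proof}

\subsection{Further questions}
Two minima are not determined here. With positive real sizes the minimal length is $2n-2$ or $2n-1$.
With positive integer sizes the minimal number of copies lies between $\lfloor(n+1)^2/4\rfloor$ and
$n\lfloor n^2/4\rfloor$. By Proposition~\ref{prop:signed}, a superquadratic lower bound
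would have to use the positivity of the sizes.

\end{document}
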